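# The Optimal Rate of Convergence of Actual Play in Congestion and Potential Games with Bandit Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give uncoupled bandit dynamics under which, in every finite potential game and at every round t, the profile actually played has expected Nash gap Õ(t^{-1/3}). The hidden factor is polynomial in the number of players and the dimension of their strategy sets. In congestion games the dynamics are also oracle-efficient and have regret Õ(T^{2/3}) against arbitrary opponents. Players share a clock and hold distinct labels; without labels the rate is Õ(t^{-1/4}). For general congestion games, the best previous decentralized rate was T^{-1/5}, and it held only on average over time.

We prove that under noisy feedback the exponent 1/3 is optimal among bounds polynomial in these parameters, even for centralized algorithms. This settles the sample complexity of many-player potential games at ε^{-3}, up to logarithms. We also prove that no polynomial rate can hold at all rounds simultaneously with probability 2/3.

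## 1. Introduction

Chen and Lu [1] asked whether players who see only their own realized costs have no-regret algorithms whose *actual play* converges quickly to Nash equilibrium in atomic congestion games. Under assumptions on the slopes of the cost functions, they obtained convergence up to an error that does not vanish with time. We answer the question for all congestion games.

### 1.1 Model

There are n ≥ 2 players with finite action sets A_i and costs c_i(a) ∈ [0,1]. The game has a potential Φ:

$$c_i(a)-c_i(a_i',a_{-i})=\Phi(a)-\Phi(a_i',a_{-i}).$$

Hence max Φ − min Φ ≤ n. For a pure or mixed profile x, define the individual gaps and the *Nash gap* by

$$g_i(x)=c_i(x)-\min_{a_i}c_i(a_i,x_{-i}),\qquad \Gamma(x)=\sum_i g_i(x)\le n .$$

In round t the players choose a profile a^t. Player i receives a private signal that includes a number y_i^t ∈ [0,1] with mean c_i(a^t). Given the past, the joint law of the signals depends only on a^t. Under *bandit feedback* the signal is y_i^t alone. Noiseless feedback is a special case.

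A game is *linear of dimension d* if A_i ⊂ ℝ^d and c_i is affine in a_i. Every finite game is linear with d = max_i |A_i|. A congestion game with m resources is a potential game, and it is also linear with d = m, whatever its cost functions and however many strategies it has.

We bound EΓ(a^t). This also bounds EΓ(x^t) for the mixed profile x^t from which a^t is drawn, because Γ(x) ≤ E_{a∼x}Γ(a).

### 1.2 Previous results

| Work | Games and feedback | Nash gap |
|---|---|---|
| Héliou, Cohen, Mertikopoulos [2] | generic potential, bandit | actual play, asymptotic |
| Cui, Xiong, Fazel, Du [3] | congestion, bandit | time average, T^{-1/6} |
| Panageas et al. [4] | congestion, semi-bandit | time average, T^{-1/5} |
| Dadi et al. [5] | congestion, bandit | time average, T^{-1/5} |
| Dong, Wang, Yu [6] | (Markov) potential, bandit | time average, T^{-1/5} |
| Michou, Kontalexi, Fotakis [7] | symmetric congestion, strictly increasing costs, resource costs and loads observed | every round, t^{-1/3} in expectation |

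At these rates, the algorithms of [4,5] have regret Õ(T^{4/5}). The algorithm of [7] also converges almost surely, but it can have linear regret against a fixed opponent. For discounted Markov α-potential games, Etesami [8] proves time-averaged rates Õ(T^{-1/4}) (episodic) and Õ(T^{-2/15}) (fully online).

Song, Mei and Bai [9] gave a coordinated procedure that *outputs* an ε-equilibrium of a Markov potential game after Õ(ε^{-3}) samples, with polynomial dependence on n. They proved an Ω(ε^{-2}) lower bound for pure equilibria and left the gap open.

### 1.3 New results

Our dynamics use a single-agent algorithm as a black box. A *learner with parameter D ≥ 1* has the following property whenever the other players' actions are held fixed. Given θ, δ ∈ (0,1/2] and a horizon of at least

$$b(\theta,\delta)=\left\lceil D\theta^{-2}\ln^3\!\big(2D/(\theta\delta)\big)\right\rceil ,$$

with probability at least 1−δ the average cost of its actions is within θ of the best-response cost. We use two known learners.

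* **Linear games.** ConfidenceBall₁ [10] has regret O(√(d³b ln³(b/δ))) over b rounds, with probability 1−δ. It runs in polynomial time given a linear optimization oracle for A_i. We take D = Θ(d³).
* **Episodic Markov potential games,** as defined in [9], with S states, at most A actions per player and horizon H. A round is an episode, an action is a deterministic Markov policy, and costs are divided by H. Optimistic Q-learning [11] then has regret O(√(H³SAb ln(SAHb/δ))) with probability 1−δ, so D = O(H³SA).

Players know n, D and the round number. They do not know the horizon, observe one another, communicate, or share randomness. In the *labelled* version each player knows her own index in {1,…,n}. In the *anonymous* version she does not. The notation Õ hides powers of logarithms of the parameters and of t.

**Theorem 1 (convergence of actual play).** In every potential game, from every initial profile, the dynamics of Section 2 satisfy EΓ(a^t) ≤ ρ(t) for every t ≥ 1, where

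$$\rho(t)=\tilde O\big(n^{11/3}(D/t)^{1/3}\big)\ \text{(labelled)},\qquad \rho(t)=\tilde O\big(n^{4}(D/t)^{1/4}\big)\ \text{(anonymous)}.$$

Players can also draw their labels privately at the start. On an event of probability at least 1−δ, the conditional expected gap is then Õ(n⁴(D/(δt))^{1/3}) for every t.

**Theorem 2 (no regret).** In linear potential games with bandit feedback, add the safeguard of Section 4. Then Theorem 1 still holds, with D = Θ(d³). Moreover, against arbitrary adaptive opponents and for every T,

$$\mathbb E\max_{a_i}\sum_{t\le T}\big(c_i(a^t)-c_i(a_i,a^t_{-i})\big)\le T\rho(T).$$

Each round takes polynomial time given a linear optimization oracle for A_i.

Thus in every congestion game the labelled dynamics achieve EΓ(a^t) = Õ(n^{11/3} m t^{-1/3}) and regret Õ(n^{11/3} m T^{2/3}).

A social-cost guarantee follows at every round. Suppose the game is (λ,μ)-smooth [12]: Σ_i c_i(a_i',a_{-i}) ≤ λ SC(a') + μ SC(a) for all a and a', where SC = Σ_i c_i and μ < 1. Since SC(a) ≤ Σ_i c_i(a_i',a_{-i}) + Γ(a),

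$$\mathbb E\,SC(a^t)\le \frac{\lambda\,\mathrm{OPT}+\rho(t)}{1-\mu}.$$

For affine resource costs with nonnegative coefficients, λ/(1−μ) = 5/2.

The two lower bounds allow a central algorithm that controls all players and sees all feedback. The feedback is Bernoulli.

**Theorem 3 (the exponent is optimal).** There are absolute constants c, C > 0 such that for every T ≥ 2 there is an n ≤ C log T with the following property. For every algorithm that plays T rounds and outputs a mixed profile x̂, some n-player, two-action, identical-interest game satisfies

$$\Pr\big[\Gamma(\hat x)\ge cT^{-1/3}\big]\ge 0.99 .$$

These games are congestion games with nonnegative, nondecreasing resource costs.

We may take x̂ to be the last iterate or a uniformly random iterate. So, among bounds polynomial in n and d and up to logarithms, the optimal last-iterate rate is t^{-1/3} and the optimal cumulative gap ("Nash regret") is T^{2/3}. Achieving max_i g_i ≤ ε requires Ω(ε^{-3}/log³(1/ε)) samples, which closes the gap in ε left in [9].

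**Theorem 4 (no pathwise rate).** Fix C, c > 0. No algorithm guarantees, in all n-player two-action potential games, that with probability at least 2/3 its mixed profiles satisfy Γ(x^t) ≤ n^C t^{-c} for all t.

In zero-sum matrix games such a guarantee is possible [13]. Theorem 4 explains why Theorem 1 is stated in expectation.

**Sources of ideas.** Reducing equilibrium learning to single-agent learning is as in [9]. Testing occasionally and revising upon failure is in the spirit of regret testing [14]. Monitoring regret and switching to a safe algorithm is standard; see [7,15]. The construction for Theorem 3 draws on the ridge constructions of [16,17] and the noisy chains of [18]. Lower bounds for mixed equilibria of potential games at very small error appear in [19].

## 2. The dynamics

Play proceeds in epochs e = 1, 2, …. In epoch e put

$$\varepsilon=2^{-e},\quad \kappa=\frac1{200n^2},\quad \alpha=\kappa\varepsilon,\quad N=\Big\lceil\frac{\ln(1/\alpha)}{\alpha}\Big\rceil,\quad B=2\,b\Big(\frac n{2N},\frac1{4N}\Big).$$

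Note that 1/N ≤ α. The epoch consists of N *cycles*. Each cycle has K *slots* of 2B rounds, so the epoch lasts T_e = 2BKN rounds.

Each player uses one slot per cycle.

* **Labelled version:** K is fixed, and players use distinct fixed labels in {1,…,K} as their slots. Normally K = n.
* **Anonymous version:** K = n²N, and each player draws her slot uniformly and afresh in each cycle.

Call a cycle *clean* if the players' slots are distinct. A cycle fails to be clean with probability at most 1/N.

Each player has a *base action*, carried over between epochs. She plays it whenever she is not experimenting. An experiment lasts at most B rounds and starts at a uniformly random one of the first B rounds of her slot.

Every player starts each epoch *asleep*. In each cycle she acts as follows, using fresh private randomness.

**If she is awake,** then with probability 1/(2n) she *revises*. She runs her learner for B rounds, with accuracy n/(2N) and failure probability 1/(4N). Her new base action is a uniformly random one of the B actions just played.

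**If she is asleep,** then with probability κ she draws θ uniformly from [0,1].

* If θ ≤ ε, she wakes.
* Otherwise she *tests*. She runs her learner for ℓ = b(θ/8, 1/(4N)) rounds and then plays her base action for ℓ rounds. She wakes if the second average observed cost exceeds the first by at least θ.

Waking takes effect at the end of the cycle. Tests never change the base action.

The design rests on two observations. First, adopting a random iterate makes play *during* a revision look like play *after* it, so the disturbance that exploration causes to other players can be charged to later decreases of the potential. Second, the first waking time is geometric and independent of what follows. It acts as a common random time shift, which turns a bound on a time sum into a bound at each time.

We record three facts about clean cycles.

**(F1)** A revision by i from base profile u lowers Φ by at least g_i(u) − n/N in expectation.

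Indeed, the learner's expected average regret is at most n/(2N) + 1/(4N).

**(F2)** With probability at least 1−α, the difference computed in a test at base profile u is within 3θ/8 of g_i(u).

There are three errors: the learner's average regret and the two averages of observation noise. Each exceeds θ/8 in absolute value with probability at most 1/(4N), the last two by Azuma's inequality.

**(F3)** The owner of a slot is testing at any given round with probability at most α.

Since n/(2N) ≤ ε/(400n), the definition of b gives 2ℓ ≤ B(ε/θ)² ≤ B for θ > ε. The probability is therefore at most κ∫_ε^1 (ε/θ)² dθ ≤ α.

## 3. Proof of Theorem 1

Fix an epoch. Let Z_k consist of the base profile and the set of awake players after k cycles. This is a time-homogeneous Markov chain, which we extend beyond N cycles for the analysis. Write Γ(Z_k) for the gap of the base profile, and Γ⁺(Z_k) for the part of that sum due to awake players.

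**Lemma 1 (time sums).** From any state Z_0,

$$\sum_{k=0}^{N-1}\mathbb E\,\Gamma^+(Z_k)\le 24n^2,\qquad \sum_{k=0}^{N-1}\mathbb E\,\Gamma(Z_k)\le \frac{13n}{\kappa}.$$

*Proof.* Condition on Z_k and on a clean assignment of slots for the next cycle. With probability at least 1/2, nobody revises before player i's slot, and then her gap there is g_i(Z_k). By (F1), the expected decrease of Φ over the cycle is at least

$$\frac1{2n}\sum_{i\text{ awake}}\Big(\frac{g_i(Z_k)}2-\frac nN\Big).$$

An unclean cycle has probability at most 1/N ≤ 1/2 and raises Φ by at most n. So, given Z_k alone, the expected decrease is at least Γ⁺(Z_k)/(8n) − 2n/N. Summing over N cycles and using that Φ has range at most n gives the first bound.

Now let i be asleep. With probability at least 1/4, the cycle is clean and nobody revises. On that event, if she draws θ ≤ 2g_i(Z_k)/3, then by (F2) she wakes with probability at least 1/2. Her waking probability is thus at least κg_i(Z_k)/12. She wakes at most once, so

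$$\sum_k\mathbb E\big[g_i(Z_k)\mathbf 1\{i\text{ asleep in }Z_k\}\big]\le 12/\kappa .$$

The second bound follows from 24n² + 12n/κ ≤ 13n/κ. ∎

**Lemma 2 (each cycle).** Suppose everyone is asleep in Z_0, and let G = Γ(Z_0). Then

$$\mathbb E\,\Gamma(Z_k)\le 27nG+39n^2\varepsilon\quad(0\le k\le N),\qquad \mathbb E\,\Gamma(Z_N)\le G/4+n\varepsilon .$$

*Proof.* Let σ ≥ 1 be the first cycle in which someone wakes. It is the time at which the chain first leaves the state Z_0. Therefore σ is geometric, with some parameter q, and the path (Z_{σ+j})_{j≥0} is independent of σ.

By (F2), in a clean cycle a test with θ > 2g_i wakes i with probability at most α. Hence

$$q\le\alpha+\sum_i\kappa\big(\varepsilon+2g_i(Z_0)+\alpha\big)\le 2\kappa G+3n\alpha .$$

For any function ψ ≥ 0 and any k ≤ N, independence gives

$$\mathbb E[\psi(Z_k);\,\sigma\le k]=\sum_{s=1}^k\Pr[\sigma=s]\;\mathbb E\,\psi(Z_{\sigma+k-s})\le q\sum_{j=0}^{N-1}\mathbb E\,\psi(Z_{\sigma+j}).\tag{1}$$

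Take ψ = Γ and apply Lemma 1 from the state Z_σ. Since Z_k = Z_0 when σ > k, we get EΓ(Z_k) ≤ G + 13nq/κ. This gives the first claim.

A sleeping player wakes with probability at least α in every cycle. So someone is still asleep in Z_N with probability at most n(1−α)^N ≤ nα. Taking ψ = Γ⁺ in (1),

$$\mathbb E\,\Gamma(Z_N)\le n^2\alpha+24n^2q\le 48n^2\kappa G+73n^3\alpha\le G/4+n\varepsilon .\qquad∎$$

**Lemma 3 (each round).** Let t be a round of cycle k+1. Conditionally on the history before that cycle,

$$\mathbb E\,\Gamma(a^t)\le 6\,\mathbb E\,\Gamma(Z_{k+1})+\varepsilon .$$

*Proof.* Condition also on a clean assignment of slots. Let u and v be the base profiles at the start and end of the slot containing t. Then a^t ∈ {u,v} unless the slot's owner is experimenting at round t. By (F3), tests contribute at most nα to EΓ(a^t).

Suppose the owner revises. The sequence of B profiles in the revision is independent of its starting round. Each position in that sequence falls on round t with probability at most 1/B, and is adopted as v with probability exactly 1/B. So revisions in progress contribute at most EΓ(v). Altogether,

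$$\mathbb E\,\Gamma(a^t)\le \mathbb E\,\Gamma(u)+2\,\mathbb E\,\Gamma(v)+n\alpha .$$

Given the play up to any slot boundary, with probability at least 1/2 nobody revises in the rest of the cycle. Hence EΓ(u) and EΓ(v) are each at most 2EΓ(Z_{k+1}). Unclean cycles add at most nα, and 2nα ≤ ε. ∎

*Proof of Theorem 1.* Let G_e be the expected gap of the base profile at the start of epoch e. We have G_1 ≤ n, and Lemma 2 gives

$$G_{e+1}\le G_e/4+O(n2^{-e}).\tag{2}$$

By induction G_e = O(n2^{-e}). Lemmas 2 and 3 now give EΓ(a^t) = O(n²ε) at every round t of epoch e.

Up to logarithms, N is n²/ε, B is Dn²/ε², and T_e is KDn⁴/ε³. In epoch e we have t ≤ T_1+…+T_e and 1/ε = O(t).

For fixed K this gives ε = Õ((KDn⁴/t)^{1/3}). Taking K = n proves the labelled bound. Labels drawn uniformly with K = ⌈n²/δ⌉ are distinct with probability at least 1−δ, which proves the claim about private labels.

In the anonymous version T_e = Õ(Dn⁸/ε⁴), so ε = Õ(n²(D/t)^{1/4}). ∎

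## 4. Proof of Theorem 2

We use two known tools.

**Barycentric spanners [20].** Append a constant coordinate to the actions. With polynomially many oracle calls one finds v_1,…,v_p ∈ A_i, with p ≤ d+1, and a linear map λ such that every action satisfies a_i = Σ_j λ_j(a_i)v_j and |λ_j(a_i)| ≤ 2.

**Follow the perturbed leader (FPL) [21].** Let the decisions x lie in a subset of ℝ^p of ℓ₁-diameter Δ. Let M cost vectors z satisfy ‖z‖₁ ≤ Z and |⟨x,z⟩| ≤ Z. With perturbations uniform on [0,ξ]^p, the mean decisions of FPL have regret O(Δξ + MZ²/ξ) on every such sequence. Additional zero vectors have no effect.

### The safeguard

Put R = nεT_e ln T_e. In each round, with probability α, the player *trembles*: she replaces her intended action by v_J, with J uniform in {1,…,p}. She passes the observed cost to the dynamics of Section 2 as if she had played the intended action.

Let z^t ∈ ℝ^p be (p/α)y_i^t times the J-th unit vector if she trembles, and zero otherwise. She raises an *alarm* when

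$$\sum_s y_i^s-\min_{a_i}\Big\langle\lambda(a_i),\sum_s z^s\Big\rangle>C_1R .$$

The sums run over the epoch so far, and C_1 is a large absolute constant.

After an alarm, she chooses her intended actions for the rest of the epoch by running FPL on the subsequent vectors z^t. She uses the decisions λ(a_i), fresh perturbations in each round, and ξ = √(dT_e/α). She continues to tremble. In the next epoch she returns to the dynamics of Section 2. All these steps are efficient given the oracle.

### Estimation error

Whatever the opponents do, z_j^t − c_i(v_j,a^t_{-i}) is a martingale difference. Its magnitude and its conditional variance are at most p/α. Freedman's inequality and a union bound show that, with probability at least 1−T_e^{-2}, for all prefixes of the epoch and all a_i,

$$\Big|\sum_s\big(y_i^s-c_i(a^s)\big)\Big|+\Big|\sum_s\big(\langle\lambda(a_i),z^s\rangle-c_i(a_i,a^s_{-i})\big)\Big|=O\Big(\big(d^{3/2}\sqrt{T_e/\alpha}+d^2/\alpha\big)\ln T_e\Big)=O(R).\tag{3}$$

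The last step uses T_e = Ω(d³n⁵/ε³). The left side is always O(T_e²), so its maximum is also O(R) in expectation.

### Regret

By (3), the expected regret within an epoch up to an alarm is O(R).

After an alarm, apply the FPL bound with Δ = O(d), Z = O(d/α) and EM ≤ αT_e. The expected regret on the vectors z^t is O(d^{3/2}√(T_e/α)) = O(R). The mean decision is determined by the past and z^t is unbiased. So the player's expected true cost exceeds her expected cost on z^t by at most α per round, and αT_e ≤ R. The comparator is handled by (3).

Thus every prefix of the epoch has expected regret O(R). If T lies in epoch e ≥ 2, then T_e = O(T_{e−1}) = O(T), and summing over epochs gives regret Õ(nεT). In the first epoch this bound is trivial. The estimates of ε in Section 3 give the stated regret bound.

### Self-play

First run an epoch with alarms disabled. The intended actions then follow the dynamics of Section 2 in the *trembled game*. Its costs and potential are the expectations of c_i and Φ over independent trembles. It is again a linear potential game, so Lemmas 1–3 apply to it.

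Its gap differs from Γ by at most 2n²α. The played profile differs from the intended one with probability at most nα. Together these effects change an expected gap by at most 3n²α ≤ ε.

By Lemmas 1 and 3, from any cycle boundary, the conditional expectation of ΣΓ(a^t) over the rest of the epoch is at most

$$\frac{T_e}{N}\cdot O\Big(\frac n\kappa+N\varepsilon\Big)=O(n\varepsilon T_e).$$

A single cycle contributes at most nT_e/N. Let U = O(nεT_e) bound both quantities.

Mark a cycle boundary whenever the sum accumulated since the previous mark exceeds 2U. By Markov's inequality, each further mark occurs with conditional probability at most 1/2. Each segment contributes at most 3U. So the epoch's total exceeds 3Uj with probability at most 2^{-j}. In particular, the total is O(R) with probability at least 1−α.

This total bounds every player's regret on every prefix of the epoch. By (3), for C_1 large enough, the probability that any alarm condition is met is at most (n+1)α.

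The processes with and without alarms agree until the first alarm. Enabling alarms therefore changes each expected gap by at most n(n+1)α ≤ ε. Recursion (2) and the bound EΓ(a^t) = O(n²ε) remain valid. ∎

## 5. Proof of Theorem 3

Notation in this section is local.

### 5.1 The game

Let L = max{4, ⌈(4T)^{1/3}⌉}, η = 1/(1000L), and r = ⌈C_2 ln L⌉ for a sufficiently large absolute constant C_2. There are n = 4r players, each choosing a bit. They form four *registers* of r bits: three numbered 0, 1, 2, and a *height* register. Let h be the fraction of ones in the height register.

Draw independent uniform *keys* w_0,…,w_{L+2} ∈ {0,1}^r. Let d_j be the normalized Hamming distance between w_j and register j mod 3. Put

$$s_k=d_{k-1}+d_k+d_{k+1},\qquad W_k=1000\big[(d_k-0.01)_++(d_{k+1}-0.01)_+\big].$$

Let f be the maximum of the following *pieces*, where 1 ≤ k ≤ L:

$$\begin{aligned}
P&=4h-\eta s_1, & V_k&=2-W_k-\eta(4k+s_k),\\
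Q&=6-h-1000s_1,\qquad & F_k&=8-24h-7W_k+\eta(4k-s_{k+1}).
\end{aligned}$$

Every η-term has magnitude at most 0.01, so −0.01 ≤ f ≤ 8.01. All players have the cost 3/4 − (f+1)/20, which lies in [1/4,3/4], and they observe a common Bernoulli sample of it. Thus they want to increase f.

To realize this as a congestion game, create one resource for each profile a. Put it in strategy a_i of each player i. Give it cost zero below load n, and the common cost of a at load n.

Informally, *room k* is the region near both w_k and w_{k+1}. There the ridge F_k has slope η toward the next key w_{k+2}, so each of the L rooms takes about η^{-2} samples to cross. The difficulty is to avoid mixed equilibria where the ridge meets the background P. The backward-sloping pieces V_k separate the two, and Q joins the background to the start of the ridge.

Call the keys *separated* if all their pairwise normalized distances exceed 0.1. By Hoeffding's inequality this has probability at least 0.999. A profile *touches* w_j if d_j ≤ 0.02.

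### 5.2 All approximate equilibria lie in the last room

**Lemma 4.** There is an absolute constant c' > 0 with the following property. If the keys are separated and a mixed profile x has Γ(x) < c'η, then a sample from x touches w_{L+1} with probability at least 1/2.

*Proof.* **Typical profiles.** Let 𝒯 be the set of pure profiles at which h and all the d_j are within 10^{-7} of their means under x. Since x is a product distribution, Hoeffding's inequality gives

$$\Pr_x[\mathcal T^c]\le 2(L+4)\exp(-2\cdot10^{-14}r).$$

By the choice of C_2, this is an arbitrarily small constant multiple of η.

Call a piece *live* if it attains the maximum somewhere in 𝒯. Each piece varies by at most 0.01 on 𝒯. So, after dropping η-terms, a live piece is at least any other piece minus 0.1 throughout 𝒯. The following facts therefore hold throughout 𝒯.

**(a)** If V_k is live, comparison with P gives 4h+W_k ≤ 2.1. If F_k is live, comparison with V_k gives 4h+W_k ≤ 1.1. In either case d_k, d_{k+1} ≤ 0.02.

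**(b)** The indices of live V and F pieces differ by at most one. Otherwise (a) gives four distinct touched keys. Two of them belong to the same register, which contradicts separation.

**(c)** If P is live, comparison with V_k gives 4h+W_k ≥ 1.9 for every k. By (a), no F piece is live.

**(d)** If P or some V_k is live, comparison with Q gives 1000s_1 ≥ 0.9.

We also use two exact implications, which follow directly from the definitions:

$$d_{k+2}\le0.01\ \Rightarrow\ F_{k+1}>F_k\quad(k<L),\qquad d_{k-1}\le0.01\ \Rightarrow\ V_{k-1}>V_k\quad(k>1).\tag{4}$$

**Deviation operators.** For a function φ of the profile, let ∂_jφ(a) be the sum, over the players of register j mod 3, of the change in φ when that player alone switches to her bit of w_j. Define ∂_↑ and ∂_↓ in the same way for the height register, with target bits 1 and 0. Put ∂_* = ∂_0+∂_1+∂_2. Then

$$\partial_jd_j=-d_j,\quad \partial_j(d_j-0.01)_+\le-(d_j-0.01)_+,\quad |\partial_jd_l|\le1,\quad \partial_\uparrow h=1-h,\quad \partial_\downarrow h=-h .$$

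The second relation holds because the last increment of a convex function is at least its average increment. Each operator vanishes on functions of the other registers.

Each piece depends on each register through a single distance, or through h. One bit flip changes any piece, and hence f, by at most 8000/r. So each of ∂_j, ∂_↑ and ∂_↓, applied to a piece or to f, has magnitude at most 8000.

Let Λ = 10⁵, and suppose F_L is not the only live piece. We construct a nonnegative combination ∂ of these operators, of total weight at most Λ+3, such that

$$\partial\varphi\ge\eta/2000\quad\text{on }\mathcal T\text{ for every live piece }\varphi.\tag{5}$$

**Case 1: Q is live.** Comparison with P gives s_1 ≤ 0.0061, so W_1 = 0. By (a) and separation, the live pieces lie in {P, Q, V_1, F_1}. Comparison with F_1 gives h ≥ 0.08. We have ∂_*P = ηs_1, ∂_*V_1 ≥ ηs_1 and ∂_*Q = 1000s_1.

* If P is live, then F_1 is not. Take ∂ = ∂_* and use (d).
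* Otherwise take ∂ = ∂_* + Λ∂_↓. Then ∂Q ≥ Λh ≥ 1 and ∂F_1 ≥ 24Λh − 24000 ≥ 1. If V_1 is live, use (d).

**Case 2: Q is not live, but some V piece is.** Let l be the largest index of a live V piece.

If l = 1, put ∂' = ∂_*. By (d), ∂'V_1 ≥ η/2000.

If l > 1, put ∂' = ∂_{l−1}. By (4), d_{l−1} > 0.01 somewhere in 𝒯, so d_{l−1} ≥ 0.005 throughout 𝒯. By (b), the live V pieces lie in {V_{l−1}, V_l}. Both satisfy ∂'V ≥ ηd_{l−1} ≥ η/2000.

The V pieces do not depend on h, so adding height operators to ∂' preserves these bounds. There are three subcases.

* *No F piece is live.* By (a), h ≤ 0.6. Take ∂ = ∂' + Λ∂_↑. Then ∂P ≥ 1.6Λ − 24000 ≥ 1.
* *Some F piece is live and E_x h ≥ 0.1.* By (c), P is not live. Take ∂ = ∂' + Λ∂_↓. Every F piece has ∂F ≥ 24Λh − 24000 ≥ 1.
* *Some F piece is live and E_x h < 0.1.* Again P is not live. Comparing V_l with any F_j gives 7W_j ≥ 5.9 − 24h, so W_j ≥ 0.4 for all j. Let k be the smallest live index, and take ∂ = ∂_k+∂_{k+1}+∂_{k+2}. Each live piece has an index j ∈ {k,k+1} and satisfies ∂φ ≥ W_j − 3η ≥ 0.3.

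**Case 3: neither Q nor any V piece is live.** If P is live, then by (c) it is the only live piece, and ∂ = ∂_* works by (d).

Otherwise only F pieces are live. Let k be their smallest index; by assumption k < L. By (4), d_{k+2} ≥ 0.005 on 𝒯. Take ∂ = ∂_{k+2}. Both F_k and F_{k+1} satisfy ∂F ≥ ηd_{k+2}.

This proves (5).

**Conclusion.** At a ∈ 𝒯, choose a piece φ with φ(a) = f(a). Since f ≥ φ everywhere, ∂f(a) ≥ ∂φ(a) ≥ η/2000.

On the other hand, E_x∂_jf is a sum of gains from unilateral deviations by distinct players, so it is at most 20Γ(x). The same holds for ∂_↑ and ∂_↓. Therefore

$$20(\Lambda+3)\,\Gamma(x)\ \ge\ \mathbb E_x\partial f\ \ge\ \frac{\eta}{2000}\Pr_x[\mathcal T]-8000(\Lambda+3)\Pr_x[\mathcal T^c]\ \ge\ \frac\eta{4000}.$$

For small enough c', this contradicts Γ(x) < c'η. So F_L is live, and by (a) every profile in 𝒯 touches w_{L+1}. ∎

### 5.3 The last room cannot be reached in time

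Append to the algorithm's T profiles a final sample a^{T+1} ∼ x̂. Let τ_j be the first round in {1,…,T+1} whose profile touches a key of index at least j. Set τ_j = ∞ if there is none.

**Lemma 5.** Over the random keys and the run, Pr[τ_{L+1} < ∞] ≤ 0.004.

*Proof.* Fix 2 ≤ j ≤ L. Let E_j be the event that τ_{j+1} is finite and τ_{j+1} ≤ τ_j + L². Define

$$f_j=\max\{P,\ Q,\ V_1,\dots,V_{j-1},\ F_1,\dots,F_{j-2},\ F_{j-1}+\eta d_{j+1}\}.$$

The added term cancels the dependence of F_{j−1} on w_{j+1}, so f_j depends only on w_0,…,w_j.

If a profile does not touch w_{k+1}, then W_k ≥ 10, and both V_k and F_k are below P−1. Consequently:

* f = f_j at profiles that touch no key of index at least j;
* |f − f_j| ≤ η at profiles that touch no key of index at least j+1.

Consider a second run whose feedback is generated from f_j. Its profiles are independent of w_{j+1},…,w_{L+2}. By Hoeffding's inequality, in this run E_j has probability at most (T+1)(L+3)e^{−0.4r} ≤ 0.001.

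Now fix the keys. Stop each run just after the profile of round min{τ_{j+1}, τ_j+L², T+1} is chosen. The stopped transcript determines whether E_j occurs.

Before stopping, the feedback laws of the two runs differ in at most L² rounds. In those rounds the Bernoulli means lie in [1/4,3/4] and differ by at most η/20, so their KL divergence is at most η². By the chain rule, the divergence between the stopped transcripts is at most L²η² = 10^{-6}. Pinsker's inequality, averaged over the keys, gives Pr[E_j] ≤ 0.002 in the true run.

If τ_{L+1} is finite, the L−1 increments τ_{j+1}−τ_j sum to at most T ≤ L³/4. At most L/4 of them exceed L², so at least L/2 of the events E_j occur. Markov's inequality bounds the probability of this by 0.004. ∎

By Lemmas 4 and 5,

$$\Pr[\Gamma(\hat x)<c'\eta]\le0.001+2(0.004)<0.01 .$$

Some fixed choice of keys satisfies the same bound. Since η = Θ(T^{-1/3}) and n = O(log T), Theorem 3 follows. ∎

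## 6. Proof of Theorem 4

Let r be a large multiple of 10, and put

$$n=r+1,\qquad t_0=\lceil n^{(C+1)/c}\rceil,\qquad t_1=\lfloor e^{r/100}\rfloor,\qquad \eta=\frac1{100\sqrt{rt_0}}.$$

Players 0,…,r choose bits. Draw independent uniform hidden bits w_0,…,w_r. Put z_i = 1{a_i = w_i} and k = z_1+…+z_r. Player i has cost 3/4 − u_i/6, where

$$u_i=z_i\big(\eta+\mathbf 1\{k>0.7r\}+\mathbf 1\{k+z_0>0.9r\}\big)\quad(i\ge1),\qquad u_0=z_0\mathbf 1\{k+z_0>0.9r\}.$$

This game has the potential −[ηk + (k−0.7r)₊ + (k+z_0−0.9r)₊]/6. Players observe independent Bernoulli samples of their costs.

Let μ_t be the mean of k/r under x^t, and let τ be the first round with μ_t ≥ 0.8. We show that play must eventually reach this region, cannot reach it early, and is often far from equilibrium when it arrives.

**Step 1: before τ, the gap is at least rη/30.** Each player i ≥ 1 gains at least (η/6)Pr[z_i = 0] by switching to w_i. These probabilities sum to more than 0.2r.

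**Step 2: Pr[τ ≤ t_0] ≤ 0.01.** Compare with a run in which all feedback is Bernoulli(3/4). There the profiles are independent of the hidden bits, so k > 0.7r occurs by round t_0 with probability at most t_0e^{−0.08r}.

Until such a profile is played, the KL divergence between the two runs grows by at most rη²/6 per round. By Pinsker's inequality, the corresponding probability in the true run is at most

$$t_0e^{-0.08r}+\sqrt{t_0r\eta^2/12}\le0.004 .$$

At round τ, the event k > 0.7r has conditional probability at least 0.9. The claim follows.

**Step 3: the bit w_0 is unknown at round τ.** Compare with the game in which 1{k+z_0 > 0.9r} is replaced by zero. A run in that game is independent of w_0.

In each round before τ, k ≥ 0.9r has conditional probability at most e^{−0.02r}. So the two runs can be coupled through the choice of x^{min(τ,t_1)}, except with probability t_1e^{−0.02r} ≤ 0.01. Hence

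$$\Pr\big[\tau\le t_1\text{ and }x_0^\tau(w_0)>1/2\big]\le0.51 .$$

**Step 4: if x_0^τ(w_0) ≤ 1/2, then Γ(x^τ) ≥ 1/200.** If μ_τ ≤ 0.95, some player i ≥ 1 plays w_i with probability at most 0.95. Switching to w_i gains her at least 0.05·Pr[k > 0.7r]/6 ≥ 1/200. If μ_τ > 0.95, player 0 gains at least Pr[k ≥ 0.9r]/12 ≥ 1/200 by switching to w_0.

Combining the steps, with probability at least 0.48 one of the following holds:

* τ > t_1, and so Γ(x^{t_1}) ≥ rη/30;
* t_0 < τ ≤ t_1 and Γ(x^τ) ≥ 1/200.

For large n, both contradict the bound Γ(x^t) ≤ n^C t^{-c}. In the first case rη is inverse polynomial in n, while t_1 is exponential. In the second, n^C t_0^{-c} ≤ 1/n. So for some fixed choice of hidden bits, the bound fails with probability at least 0.48 > 1/3. ∎

## 7. What remains open

1. The games in Theorem 3 have two strategies per player but 2^n resources. The theorem does not exclude a better exponent at the price of a polynomial in the number of resources. A centralized algorithm attains the time-averaged rate T^{-1/2} at that price [3].
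2. The anonymous dynamics have unconditional exponent 1/4. Without assigned labels we obtain 1/3 only on an event of probability 1−δ.
3. Both lower bounds use noisy feedback. The upper bounds hold with or without noise, and faster rates may be possible without it.
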